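\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dD}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\osc}{osc}

\title[Optimal asymptotic preserving estimates]{Optimal asymptotic preserving estimates for a Hermite finite volume scheme for the Vlasov-Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

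\begin{abstract}
Blaustein and Filbet proved that the density computed by their fully discrete scheme for the Vlasov-Fokker-Planck equation reaches its diffusive limit at order $\eps$, in $H^{-1}$ and for $H^1$ data. We prove that, after the classical first order correction, the whole distribution function is approximated at order $\eps^2$, in $L^2$, at each time step and for arbitrary $L^2$ data. This order is optimal, and we identify the best constant. In dimension one, for continuous potentials of bounded variation, it is bounded under mesh refinement exactly when the potential lies in $H^1$. We also determine the leading term of the relaxation time of the scheme. The estimates hold for all values of the scaling parameters and on Cartesian meshes in any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Charged particles which move in a field $E=-\nabla\Phi$ and collide with a thermal bath at temperature $T_0$ are described by the Vlasov-Fokker-Planck equation
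\begin{equation}\label{vfp}
\partial_tf+\frac1\eps\left(v\cdot\nabla_xf+E\cdot\nabla_vf\right)=\frac1\tau\,\mathrm{div}_v\left(vf+T_0\nabla_vf\right),
\end{equation}
where $\eps>0$ is a scaling parameter and $\tau>0$ is the collision time. The equilibrium is $f_\infty=\rho_\infty\cM$, where $\rho_\infty=c_0e^{-\Phi/T_0}$ and $\cM$ is the Maxwellian with temperature $T_0$. In the diffusive regime $\tau=\tau_0\eps^2$, $\eps\to0$, the density converges to the solution of a drift-diffusion equation. A good scheme should reproduce both this limit and the relaxation to $f_\infty$, uniformly in the mesh.

The relaxation is governed by hypocoercivity \cite{V,DMS}, of which discrete versions were developed in \cite{PZ,DHL,BHR}. Blaustein and Filbet \cite{BF} included an external field, using Hermite functions in velocity and finite volumes in space. They work in dimension one, with $\Phi\in W^{2,\infty}$ and $\tau/\eps$ bounded. Their Theorem 3.1 gives exponential relaxation at a rate proportional to $\tau/\eps^2$. Their Theorem 3.2 bounds the $H^{-1}$ distance between the density and its diffusive limit by a multiple of $\tau/\eps$, for $H^1$ data on quasi-uniform meshes. (We use the numbering of the arXiv version.) They observe that their method reaches the $L^2$ norm only after integration in time. The later works \cite{BF2,CBXF} extend the relaxation estimate to the coupling with Poisson's equation.

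At the continuous level, strong convergence at order $\eps$, or almost $\eps$, is known for the Vlasov-Poisson-Fokker-Planck system \cite{Zh,Bl}. Formal expansions predict the order $\eps^2$ for the density, see \cite{Ti} and \cite[Appendix B]{CJ}. The spectrum at high friction is studied on closed manifolds in \cite{NSW}, and explicit decay rates for all frictions are given in \cite{CLW,FLL}.

Our main result concerns the scheme of \cite{BF}, without modification. Let $D^n$ be the numerical solution at time $t^n$, and let $D^n_\app$ be the solution of the limit scheme with its first order correction. Then
\begin{equation}\label{intro}
\|D^n-D^n_\app\|_{L^2}\le C\,(1+K_h^2)\,\frac{\tau}{t^n}\,\|D^0-D_\infty\|_{L^2},
\end{equation}
where $C$ is a numerical constant and $K_h$ is a discrete elliptic regularity constant. Thus $\eps$ is replaced by $\eps^2$, the $H^{-1}$ norm by the $L^2$ norm, and $H^1$ data by $L^2$ data. No relation between $\eps$, $\tau$, the time step and the mesh is required. Conversely, we show that the constant in \eqref{intro} cannot be smaller than $K_h^2$, and we determine in dimension one when $K_h$ is bounded. We also prove that the error decays exponentially, at a rate asymptotic to that of the limit scheme. To our knowledge, the dimension free analogue of \eqref{intro} for equation \eqref{vfp}, Corollary \ref{cor:cont}, is also new.

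The proof propagates no derivative of the solution. It uses the corrector of \cite{DMS}, in the form chosen in \cite{BF,FLL}, and a resolvent identity in the spirit of the Schur complement method of \cite{BFLS}. We combine them with three devices from the analysis of parabolic finite element methods with rough data \cite[Chapter 3]{Th}: a time weighted energy, an elliptic projection, and the squaring of a first order error.

In Section \ref{sec:2} we prove the estimates in continuous time, under assumptions satisfied by both the equation and its discretization. Section \ref{sec:3} treats the fully discrete scheme and the optimality of the results.

\section{Hermite's decomposition and estimates in continuous time}\label{sec:2}

As in \cite{BF}, write $f=\sqrt{\rho_\infty}\sum_{k\in\mathbb N^d}D_k\Psi_k$, where $(\Psi_k)$ is the orthonormal Hermite basis of $L^2(\cM^{-1})$. The norm of $f$ in $L^2(f_\infty^{-1})$ is the unweighted $L^2$ norm $\|D\|$. With $\cA_i=\sqrt{T_0}\,\partial_{x_i}-E_i/(2\sqrt{T_0})$, equation \eqref{vfp} becomes
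\begin{equation}\label{hermite}
\partial_tD+\frac1\eps\cT D+\frac1\tau\cN D=0,
\end{equation}
where
\begin{equation}\label{TN}
(\cT D)_k=\sum_{i=1}^d\left(\sqrt{k_i}\,\cA_iD_{k-e_i}-\sqrt{k_i+1}\,\cA_i^\star D_{k+e_i}\right),\qquad(\cN D)_k=|k|\,D_k.
\end{equation}
We call $|k|=\sum_ik_i$ the degree, and we set $D_1=(D_{e_i})_i$, $\cA u=(\cA_iu)_i$ and $\cA^\star D_1=\sum_i\cA_i^\star D_{e_i}$. We denote by $\cA^2u$ the matrix with entries $\frac12(\cA_i\cA_j+\cA_j\cA_i)u$. The approximation to be justified is
\begin{equation}\label{app}
D_\app=\Big(U,-\frac\tau\eps\cA U,0,\dots\Big),\qquad\partial_tU+\frac\tau{\eps^2}\cA^\star\cA U=0,\qquad U(0)=D_0(0)+\frac\tau\eps\cA^\star D_1(0).
\end{equation}

We isolate the structure which will be used. Let $X$ be a real Hilbert space and $\Pi$ the orthogonal projection onto a closed subspace $X_0$. Write $\Pi^\perp=1-\Pi$, $F_0=\Pi F$ and $F_\perp=\Pi^\perp F$. We make two assumptions.
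\begin{itemize}
\item[(H1)] $S(t)=e^{-tL}$ is a strongly continuous contraction semigroup. Moreover $\langle LF,F\rangle\ge\|F_\perp\|^2$ on $\Dom L$, and $\langle L^\star F,F\rangle\ge\|F_\perp\|^2$ on $\Dom L^\star$.
\item[(H2)] $G$ is a closed, densely defined operator from $X_0$ to $X_0^\perp$, and $\Lambda=G^\star G$. The operator $H:\Dom\Lambda\to X_0^\perp$ is bounded for the graph norm, and its range is orthogonal to that of $G$. For all $u\in\Dom\Lambda$, the vectors $u$ and $Gu$ lie in $\Dom L\cap\Dom L^\star$, and
\[
Lu=-L^\star u=Gu,\qquad LGu=Gu-\Lambda u+Hu,\qquad L^\star Gu=Gu+\Lambda u-Hu.
\]
\end{itemize}
For \eqref{hermite}, we measure time in units of $\tau$ and take for $X_0$ the coefficients of degree zero. We set
\begin{equation}\label{dict}
\delta=\frac\tau\eps,\qquad L=\cN+\delta\cT,\qquad Gu=\delta\cT u=(0,\delta\cA u,0,\dots),\qquad\Lambda=\delta^2\cA^\star\cA,
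\end{equation}
and we let $Hu$ be the part of degree two of $\delta^2\cT^2u$. The identities in (H2) follow from \eqref{TN}, and so does
\begin{equation}\label{Hnorm}
\|Hu\|^2=2\delta^4\|\cA^2u\|^2.
\end{equation}

Set $J_\pm u=u\pm Gu$. Then $\|J_\pm u\|=\|(1+\Lambda)^{1/2}u\|$ and $J_+^\star J_-=1-\Lambda$. Identifying operators with their bounded extensions, we obtain
\begin{equation}\label{calc}
\|J_-\varphi(\Lambda)J_+^\star\|\le\sup_{\xi\in\mathrm{spec}\,\Lambda}(1+\xi)|\varphi(\xi)|.
\end{equation}
The solution operator of \eqref{app} and its error are
\[
P(t)=J_-e^{-t\Lambda}J_+^\star,\qquad\cR(t)=S(t)-P(t).
\]
Finally, for $z>0$ we put
\[
m(z)=1+\|H(z+\Lambda)^{-1}\|^2.
\]
The spectral theorem gives
\begin{equation}\label{mono}
m(z')\le\max(1,z/z')^2\,m(z).
\end{equation}
Throughout the paper, $C$ and the constants hidden in $\lesssim$ are numerical: they depend on no parameter.

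\subsection{Main results}

The first result requires no Poincar\'e inequality.

\begin{theorem}\label{th:1}
Under {\rm(H1)} and {\rm(H2)}, for all $t>0$,
\[
\|S(t)-P(t)\|\le C\,\frac{m(1/t)}t.
\]
\end{theorem}

With a spectral gap, we also obtain exponential decay.

\begin{theorem}\label{th:2}
Suppose in addition that $\Lambda\ge\lambda>0$. Set $M=1+\|H\Lambda^{-1}\|^2$ and $1/\mu=1/\lambda+M+7$. For all $t>0$ and $u_0\in\Dom G$,
\begin{align}
\|S(t)\|&\le e^{-\mu(t-4)},\label{dec}\\
\|S(t)-P(t)\|&\le CM\,(t^{-1}+\mu^2t)\,e^{-\mu t},\label{dec2}\\
\|S(t)u_0-e^{-t\Lambda}u_0\|+\|S(t)^\star u_0-e^{-t\Lambda}u_0\|&\le C\sqrt M\,e^{-\mu t/2}\,\|Gu_0\|.\label{dec3}
\end{align}
\end{theorem}

Here is the consequence of Theorem \ref{th:1} for the equation itself.

\begin{corollary}\label{cor:cont}
Let $\Phi$ be smooth on $\R^d$ or $\T^d$, with $\nabla^2\Phi\ge-\kappa$ for some $\kappa\ge0$. For all $\eps,\tau,t>0$, the solutions of \eqref{hermite} and \eqref{app} satisfy
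\[
\|D(t)-D_\app(t)\|\le C\Big(\frac\tau t+\kappa\,\frac{\tau^2}{\eps^2}\Big)\|D(0)\|.
\]
\end{corollary}

\begin{proof}
For a smooth potential, the closures of $\cN\pm\delta\cT$ from $C_c^\infty$ are maximal accretive \cite[Proposition 5.5]{HN}; the proof given there also applies to the torus. They are therefore adjoint to each other, and (H1) holds. Since $[\cA_i,\cA_j]=0$ and $[\cA_i,\cA_j^\star]=\partial_{ij}\Phi$, we have for $u\in C_c^\infty$
\[
\|\cA^2u\|^2=\|\cA^\star\cA u\|^2-\langle\nabla^2\Phi\,\cA u,\cA u\rangle.
\]
Hence $\|Hu\|^2\le2\|\Lambda u\|^2+2\kappa\delta^2\|Gu\|^2$. A nonnegative Schr\"odinger operator with smooth potential is essentially self-adjoint on $C_c^\infty$. Thus this inequality and (H2) extend to $\Dom\Lambda$. We get $m(z)\le3+\kappa\delta^2/(2z)$, and we apply Theorem \ref{th:1} at time $t/\tau$.
\end{proof}

\subsection{Preliminary results}

The assumptions are invariant under $(L,G)\mapsto(L^\star,-G)$. This change replaces $S$ and $P$ by their adjoints, and we refer to it as duality. From \eqref{calc} and $J_+^\star J_-=1-\Lambda$ we get $\|P(t)\|\le1+1/t$, as well as
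\begin{equation}\label{P}
P(s)P(t)=P(s+t)+P'(s+t),\qquad\|P^{(k)}(t)\|\lesssim t^{-k}\quad(t\ge1,\ k=0,1,2).
\end{equation}
We start with the stationary version of Theorem \ref{th:1}. Operators defined on $X_0$ are extended by zero to $X_0^\perp$.

\begin{lemma}\label{lem:res}
Let $z>0$, $R=(z+L)^{-1}$, $r_0=(z+\Lambda)^{-1}$, $r=(z+z^2+\Lambda)^{-1}$ and $Q=Hr$. Then
\begin{equation}\label{schur}
R=(1+z)r-Gr+(Gr)^\star+(\Pi^\perp+Q)^\star R\,(\Pi^\perp+Q).
\end{equation}
Moreover $\|\Pi^\perp R\,\Pi^\perp\|\le1$, and $V=R-J_-r_0J_+^\star$ satisfies $\|V\|\le4m(z)$.
\end{lemma}

\begin{proof}
By (H2), $(z+L)\big((1+z)u-Gu\big)=(z+z^2+\Lambda)u-Hu$. This identity and its dual give
\[
R\,\Pi=(1+z)r-Gr+RQ,\qquad\Pi R=(1+z)r+(Gr)^\star+Q^\star R.
\]
Set $Y=\Pi^\perp+Q$. The first formula reads $R=(1+z)r-Gr+RY$. Since $rY=0$ and $(Gr)^\star Q=0$, the second gives $RY=(Gr)^\star+Y^\star RY$. This proves \eqref{schur}.

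If $W=RF_\perp$, then $\|W_\perp\|^2\le\langle F_\perp,W_\perp\rangle$ by (H1). Hence $\|\Pi^\perp R\,\Pi^\perp\|\le1$. As $Y$ takes values in $X_0^\perp$, we deduce $\|Y^\star RY\|\le1+\|Q\|^2\le m(z)$. Finally,
\begin{equation}\label{V}
V=z\Lambda rr_0+z^2Grr_0-z^2(Grr_0)^\star+Gr_0G^\star+Y^\star RY.
\end{equation}
By the spectral theorem, the first four terms have norms at most $1/4$, $1/2$, $1/2$ and $1$.
\end{proof}

Next, let $D(s)=S(s)F$ with $F\in\Dom L$. For $u\in\Dom\Lambda$, assumption (H2) gives the moment equations
\begin{equation}\label{mom}
\langle D',u\rangle=\langle D,Gu\rangle,\qquad\langle D',Gu\rangle=-\langle D,Gu+\Lambda u-Hu\rangle.
\end{equation}
The first one extends to $u\in\Dom G$ by density.

\begin{lemma}\label{lem:energy}
$(i)$ Let $\xi_0>0$, $p=\mathbf 1_{[\xi_0,\infty)}(\Lambda)D_0$ and $\phi=\langle D,G\Lambda^{-1}p\rangle$. Then
\begin{equation}\label{phi}
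\phi'+\phi+\|p\|^2\le\langle D,H\Lambda^{-1}p\rangle+\|D_\perp\|^2.
\end{equation}
$(ii)$ Let $\chi=\mathbf 1_{[0,1)}(\Lambda)$, let $u=\chi u$ solve $u'+\Lambda u=0$, and set $Z=D-J_-u$. For all $z>0$,
\begin{equation}\label{Z}
\frac{\dD}{\dD s}\|Z\|^2\le\frac{m(z)}2\,\|(z+\Lambda)u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ With $B=G\Lambda^{-1}\mathbf 1_{[\xi_0,\infty)}(\Lambda)$, we have $\phi'=\langle D',G\Lambda^{-1}p\rangle+\langle D',B^\star D\rangle$. The polar decomposition of $G$ shows that $B^\star$ takes values in $\Dom G$, and that $GB^\star$ is the orthogonal projection onto a subspace of $X_0^\perp$. Then \eqref{mom} gives \eqref{phi}.

$(ii)$ By (H2), $Z'+LZ=Hu-G\Lambda u$, which lies in $X_0^\perp$. So (H1) and Young's inequality bound the derivative of $\|Z\|^2$ by
\[
\tfrac12\|Hu-G\Lambda u\|^2=\tfrac12\|Hu\|^2+\tfrac12\|G\Lambda u\|^2.
\]
We conclude with $\|G\chi\|\le1$.
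\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

For $t\le2$ we have $\|\cR(t)\|\le2+1/t\le5/t$. We therefore fix $t\ge1$ and estimate $\cR(2t)$. Set $z=1/t$ and $m=m(z)$, and let $F\in\Dom L$ with $\|F\|=1$.

\medskip\noindent\emph{Step 1: a first order estimate.} We claim that
\begin{equation}\label{first}
\|\cR(t)\|^2\lesssim m/t.
\end{equation}
Let $D(s)=S(s)F$. By (H1), $\|D\|\le1$ and $\int_0^\infty\|D_\perp\|^2\le1/2$.

For the high frequencies $p=(1-\chi)D_0$, we use \eqref{phi} with $\xi_0=1$. We have $|\phi|\le\|D_\perp\|\,\|p\|\le1$ and $\|H\Lambda^{-1}p\|\le2\sqrt m\,\|p\|$. Thus $\phi'+\frac12\|p\|^2\le Cm\|D_\perp\|^2$, and $\int_0^t\|p\|^2\lesssim m$.

For the low frequencies, set $w=\chi J_+^\star D=\chi D_0+(G\chi)^\star D$. Adding the two equations \eqref{mom} gives
\[
w'+\Lambda w=\Lambda(G\chi)^\star D+(H\chi)^\star D=(z+\Lambda)g,\qquad\text{where}\quad\|g\|\le2\sqrt m\,\|D_\perp\|.
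\]
Let $u(s)=e^{-s\Lambda}w(0)$. Then $y=e^{-zs}(w-u)$ solves
\[
y'+(z+\Lambda)y=(z+\Lambda)e^{-zs}g,\qquad y(0)=0.
\]
Testing against $(z+\Lambda)^{-1}y$ gives $\int_0^t\|y\|^2\le\int_0^t\|g\|^2$. Since $zt=1$, it follows that $\int_0^t\|w-u\|^2\lesssim m$. Moreover $\|w(0)\|^2\le2$, so $\int_0^\infty\|Gu\|^2\le1$. Consequently
\[
Z=D-J_-u=p+(w-u)-(G\chi)^\star D_\perp+D_\perp+Gu
\]
satisfies $\int_0^t\|Z\|^2\lesssim m$.

Now multiply \eqref{Z} by $s$ and integrate. Since $\int_0^ts(z+\xi)^2e^{-2s\xi}\,\dD s\le3/2$ for all $\xi\ge0$, we find
\[
t\,\|Z(t)\|^2\le\int_0^t\|Z\|^2\,\dD s+\frac m2\int_0^ts\,\|(z+\Lambda)u\|^2\,\dD s\lesssim m.
\]
Finally, $Z(t)-\cR(t)F=J_-(1-\chi)e^{-t\Lambda}J_+^\star F$ has norm at most $1/t$, by \eqref{calc}. This proves \eqref{first}.

\medskip\noindent\emph{Step 2: a second order estimate for regularized data.} We claim that
\begin{equation}\label{smooth}
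\|S(t)P(t)-P(2t)\|+\|P(t)S(t)-P(2t)\|\lesssim m/t.
\end{equation}
With $R$ and $V$ as in Lemma \ref{lem:res}, define $W(s)=R\,\big(zP(s)-P'(s)\big)F$ for $s\in[t,2t]$. Since $J_-r_0J_+^\star(zP-P')=P+P'$, we have
\[
\eta:=W-PF=P'F+V(zP-P')F.
\]
Lemma \ref{lem:res} and \eqref{P} give $\|\eta\|\lesssim m/t$ and $\|\eta'\|\lesssim m/t^2$. By the definition of $W$,
\[
W'+LW=P'F+\eta'+(zP-P')F-zW=\eta'-z\eta.
\]
Duhamel's formula yields $\|W(2t)-S(t)W(t)\|\lesssim m/t$. Together with the bound on $\eta$, this controls the first term in \eqref{smooth}. The second follows by duality.

\medskip\noindent\emph{Step 3: squaring.} Expanding $\cR(t)^2$ and using \eqref{P}, we get
\[
\cR(2t)=\cR(t)^2+\big(S(t)P(t)-P(2t)\big)+\big(P(t)S(t)-P(2t)\big)-P'(2t).
\]
Each term has norm $\lesssim m/t$. Since $m\le m(1/(2t))$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{th:2}}

We begin with \eqref{dec}. Let $D(s)=S(s)F$ with $F\in\Dom L$. We may assume $D(t)\ne0$, so that $D$ does not vanish on $[0,t]$. Take $\xi_0=\lambda$ in Lemma \ref{lem:energy}, so that $p=D_0$, and set
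\[
q=\frac{\phi}{\|D\|^2},\qquad\gamma=-\frac{\dD}{\dD s}\log\|D\|\ge\frac{\|D_\perp\|^2}{\|D\|^2}.
\]
Let $a$ and $b$ be the norms of the projections of $D/\|D\|$ onto the closures of the ranges of $G$ and $H$. Then $a^2+b^2\le\gamma$ and $|q|\le a/\sqrt\lambda$. Inequality \eqref{phi} gives
\[
q'\le-1+\frac a{\sqrt\lambda}+\sqrt{M-1}\;b+2\gamma(1+q).
\]
Where $|q|<1$, it follows that
\[
q'\le-1+\sqrt{(1/\lambda+M-1)\,\gamma}+4\gamma\le-\frac12+\frac\gamma{2\mu}.
\]
Where $|q|\ge1$, we have $\gamma\ge\lambda\ge\mu$. Therefore the truncation $\bar q=\max(-1,\min(q,1))$ satisfies $2\mu\,\bar q\,'\le\gamma-\mu$ almost everywhere. Integrating gives $\int_0^t\gamma\ge\mu t-4\mu$, which is \eqref{dec}. Note that $\mu\le1/8$ and $\mu M\le1$.

We turn to \eqref{dec2}. For $t\le2/\mu$ it follows from Theorem \ref{th:1}, because $m\le M$. Otherwise write $t=ks$ with $k=\lfloor\mu t\rfloor$ and $s\in[1/\mu,2/\mu]$. By \eqref{P} and induction,
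\[
\cR(ks)=S((k-1)s)\,\cR(s)+\sum_{j=1}^{k-1}S((k-1-j)s)\,\big[\cR(s)P(js)+P'((j+1)s)\big].
\]
Since $\Lambda\ge\mu$ and $s\ge1$, estimate \eqref{calc} gives
\[
\|P(js)\|\le2e^{-\mu js},\qquad\|P'((j+1)s)\|\le2\mu\,e^{-\mu js}.
\]
Also $\|\cR(s)\|\lesssim M\mu$. By \eqref{dec}, each of the $k\le\mu t$ terms has norm $\lesssim M\mu\,e^{-\mu t}$. This proves \eqref{dec2}.

By duality, it suffices to bound the first term in \eqref{dec3}. For $t\ge1/\mu$, we write
\[
S(t)u_0-e^{-t\Lambda}u_0=\cR(t)u_0-Ge^{-t\Lambda}u_0.
\]
We then use $\|\cR(t)\|\lesssim M\mu\,e^{-\mu t/2}$, $\|u_0\|\le\mu^{-1/2}\|Gu_0\|$ and $\|Ge^{-t\Lambda}u_0\|\le e^{-\mu t}\|Gu_0\|$.

For $t\le1/\mu$, the contribution of $(1-\chi)u_0$ is at most $2\|Gu_0\|$. For the remaining part, apply \eqref{Z} with $D(0)=u(0)=\chi u_0$ and let $z\to0$. This gives $\|Z(t)\|^2\le(1+M/4)\|Gu_0\|^2$. Since $D-u=Z-Gu$, the estimate follows.\qed

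\section{Finite volume discretization}\label{sec:3}

\subsection{Numerical scheme}

We recall the scheme of \cite{BF}, first for $d=1$. A torus of length $\ell$ is divided into $N_x\ge3$ cells, with centres $x_j$ and lengths $\Delta x_j$, and $h=\max_j\Delta x_j$. Norms are those of piecewise constant functions, and $\|\cdot\|$ is the $L^2$ norm. Given positive values $\rho_{\infty,j}$, set $\omega_j=\sqrt{\rho_{\infty,j}}$ and
\[
E_j=T_0\,\frac{\omega_{j+1}-\omega_{j-1}}{\omega_j\,\Delta x_j},\qquad(\cA_hu)_j=\sqrt{T_0}\,\Big(\frac{u_{j+1}-u_{j-1}}{2\Delta x_j}-\frac{E_j}{2T_0}u_j\Big).
\]
From now on $E$ denotes this discrete field. We have
\begin{equation}\label{sum}
\cA_h\omega=0,\qquad\cA_h+\cA_h^\star=-E/\sqrt{T_0}.
\end{equation}
On a Cartesian mesh of $\T^d$, the same formulas along the lines of direction $i$ define $\cA_{h,i}$.

Let $\cT_h$ be given by \eqref{TN} with these operators. We keep the modes $|k|\le N_H$, where $2\le N_H\le\infty$, and set the others to zero. With $t^n=n\Delta t$, the scheme is
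\begin{equation}\label{scheme}
\frac{D^{n+1}-D^n}{\Delta t}+\frac1\eps\cT_hD^{n+1}+\frac1\tau\cN D^{n+1}=0.
\end{equation}
The equilibrium $D_\infty$ with the same mass as $D^0$ is the orthogonal projection of $D^0$ onto the line spanned by $(\omega,0,\dots)$. The limit scheme is
\begin{equation}\label{limit}
\frac{U^{n+1}-U^n}{\Delta t}+\frac\tau{\eps^2}\cA_h^\star\cA_hU^{n+1}=0,\qquad U^0=D^0_0+\frac\tau\eps\cA_h^\star D_1^0,
\end{equation}
and we set $D^n_\app=(U^n,-\frac\tau\eps\cA_hU^n,0,\dots)$. We write $\bar U^n$ for the solution of the same scheme with the uncorrected datum $D_0^0$. For $\tau=\tau_0\eps^2$, this is the limit considered in \cite{BF}.

The mesh and the potential enter the estimates only through
\[
\lambda_h=\min_{0\ne u\perp\omega}\frac{\|\cA_hu\|^2}{\|u\|^2},\qquad K_h(\zeta)=\|\cA_h^2(\zeta+\cA_h^\star\cA_h)^{-1}\|,\qquad K_h=\sup_{\zeta>0}K_h(\zeta).
\]
Thus $K_h$ is the best constant in $\|\cA_h^2u\|\le K_h\|\cA_h^\star\cA_hu\|$. When $\lambda_h>0$, we define the relaxation time
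\[
t_*=\frac{\eps^2}{\tau\lambda_h}+(8+2K_h^2)\,\tau.
\]

\subsection{Main results}

Unless specified, $\eps$, $\tau$, $\Delta t$, $N_H$, the dimension and the mesh are arbitrary. The first result sharpens \cite[Theorem 3.1 $(i)$]{BF}.

\begin{theorem}\label{th:1h}
Suppose that $\lambda_h>0$. For all $n\ge0$,
\[
\|D^n-D_\infty\|\le e^{4\tau/t_*}\Big(1+\frac{\Delta t}{t_*}\Big)^{-n}\|D^0-D_\infty\|.
\]
Conversely, if this holds for all data with positive numbers $(c,t')$ in place of $(e^{4\tau/t_*},t_*)$, then $c\,t'\ge\eps^2/(\tau\lambda_h)$.
\end{theorem}

The prefactor never exceeds $\sqrt e$. As $\tau/\eps\to0$ it tends to $1$, and the upper and lower bounds agree up to a relative error $O(\tau^2/\eps^2)$. For the continuous equation, a decay rate with the exact leading term and a relative error $O(\tau/\eps)$ is obtained in \cite{FLL}.

The second result is the core of the article.

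\begin{theorem}\label{th:2h}
Let $D^0\in L^2$ and $n\ge1$.
\begin{itemize}
\item[$(i)$] Without further assumption,
\[
\|D^n-D^n_\app\|\le C\Big(1+K_h\Big(\frac{\eps^2}{\tau t^n}\Big)^2\Big)\frac\tau{t^n}\,\|D^0-D_\infty\|.
\]
\item[$(ii)$] If $\lambda_h>0$, then
\[
\|D^n-D^n_\app\|\le C(1+K_h^2)\,\frac\tau{t^n}\Big(1+\frac{t^n}{t_*}\Big)^2\Big(1+\frac{\Delta t}{t_*}\Big)^{-n}\|D^0-D_\infty\|.
\]
\item[$(iii)$] Fix the discretization and let $\tau=\tau_0\eps^2$. Then
\[
\liminf_{\eps\to0}\ \frac{\Delta t}\tau\sup_{\|D^0\|=1,\ D^0_\perp=0}\|D^1_0-U^1\|\ge K_h\Big(\frac1{\tau_0\Delta t}\Big)^2.
\]
Moreover, if $K_h>0$, there is a datum independent of $\eps$ for which $\eps^{-2}(D^n_0-U^n)$ has a nonzero limit for every $n\ge1$.
\end{itemize}
\end{theorem}

By $(iii)$, the order $\eps^2$ cannot be improved. Letting $\Delta t\to\infty$ in $(iii)$, we also see that the best constant in \eqref{intro}, over all $\eps$, $\tau$, $\Delta t$ and $n$, lies between $K_h^2$ and $C(1+K_h^2)$.

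If $\cA_h^\star D_1^0=0$, for instance when the initial distribution is even in $v$, then $U^n=\bar U^n$. In that case the density converges at order $\eps^2$ to the uncorrected limit. Otherwise $U^n-\bar U^n$ is exactly of order $\eps$, so the correction of the datum is needed.

The factor $\tau/t^n$ reflects the initial layer. The next estimates hold down to $n=0$. Compared with \cite[Theorem 3.2]{BF}, the first gains one derivative in the norm and the second saves one on the data. As there, $\|g\|_{H^{-1}}=\|(\cA_h^\star\cA_h)^{-1/2}g\|$ for $g\perp\omega$.

\begin{corollary}\label{cor:h}
Let $d=1$ and $\lambda_h>0$, and set $\Gamma_n=(1+K_h)\frac\tau\eps\big(1+\frac{\Delta t}{2t_*}\big)^{-n}$. For all $n\ge0$,
\begin{align*}
\|D_0^n-\bar U^n\|+\Big\|D^n_\perp-\Big(1+\frac{\Delta t}\tau\cN\Big)^{-n}D^0_\perp\Big\|&\le C\,\Gamma_n\big(\|\cA_hD^0\|+\|\cA_h^\star D^0_\perp\|\big),\\
\|D_0^n-\bar U^n\|_{H^{-1}}&\le C\,\Gamma_n\,\|D^0-D_\infty\|,
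\end{align*}
where $\cA_h$ and $\cA_h^\star$ act on each Hermite coefficient.
\end{corollary}

It remains to decide when $\lambda_h$ and $K_h$ are controlled uniformly in the mesh. We call a mesh \emph{$\theta$-regular} if the lengths of any two neighbouring cells have ratio at most $\theta$.

\begin{theorem}\label{th:3h}
In $(i)$--$(iii)$, let $d=1$, $\beta=\max_j\rho_{\infty,j}/\min_j\rho_{\infty,j}$ and $\cE=\sqrt\ell\,\|E\|/T_0$.
\begin{itemize}
\item[$(i)$] On every mesh, $K_h(\zeta)\le1+\|E\|_{L^\infty}/(2\sqrt{T_0\zeta})$.
\item[$(ii)$] On every mesh with $N_x$ odd,
\[
\lambda_h\ge\frac{T_0}{\ell^2\beta^2(1+\cE)^2},\qquad K_h\le1+2\beta\,\cE(1+\cE)^2.
\]
\item[$(iii)$] If $N_x$ is odd, the mesh is $\theta$-regular and $h\le\ell/16$, then $\|E\|\le C'(1+K_h)$. Here $C'$ depends only on $\ell$, $T_0$ and upper bounds for $\theta$, $\beta$ and $\|E\|_{L^1}$.
\item[$(iv)$] Let $\Phi\in W^{2,\infty}(\T^d)$, and sample $\rho_\infty$ at the cell centres of a $\theta$-regular Cartesian mesh with an odd number of cells in each direction. Then $1/\lambda_h+K_h\le C'$, where $C'$ depends only on the torus, $\Phi$, $T_0$ and $\theta$.
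\end{itemize}
\end{theorem}

\begin{remark}\rm
Let $d=1$ and let $\Phi$ be continuous and of bounded variation. Sample $\rho_\infty$ at the centres of $\theta$-regular meshes with $N_x$ odd and $h\to0$. Then \emph{\eqref{intro} holds with a constant independent of the mesh if and only if $\Phi\in H^1$}.

Indeed, $\beta$ and $\|E\|_{L^1}$ are bounded. By $(ii)$ and $(iii)$, $K_h$ is therefore bounded exactly when $\|E\|$ is. If $\Phi\in H^1$, the Cauchy-Schwarz inequality on each interval $[x_{j-1},x_{j+1}]$ bounds $\|E\|$. Conversely, summation by parts shows that $\omega E/(2T_0)\to\partial_x\sqrt{\rho_\infty}$ in the sense of distributions. A bound on $\|E\|$ thus forces $\Phi\in H^1$.
\end{remark}

\begin{remark}\rm
The parity condition cannot be dropped from the relaxation estimate: for $\Phi=0$ and $N_x$ even, $u_j=(-1)^j$ is stationary. This condition is absent from the arXiv version of \cite{BF}, and is imposed in \cite{BF2}. It is not needed for the diffusive limit. For every one dimensional mesh, items $(i)$ of Theorems \ref{th:2h} and \ref{th:3h} give
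\[
\|D^n-D^n_\app\|\le C\Big(\frac\tau{t^n}+\frac{\|E\|_{L^\infty}^2}{T_0}\,\frac{\tau^2}{\eps^2}\Big)\|D^0-D_\infty\|.
\]
\end{remark}

\subsection{Preliminary properties}

Define $L$, $G$ and $H$ as in \eqref{dict}, with $\cT_h$ in place of $\cT$. The operator $\cT_h$ is skew-symmetric, and $\cT_h(1+\cN)^{-1/2}$ is bounded on a fixed mesh. Hence $\cN\pm\delta\cT_h$ are maximal accretive on $\Dom\cN$ and adjoint to each other. So (H1) and (H2) hold, and \eqref{Hnorm} gives
\begin{equation}\label{mh}
m(z)=1+2K_h(z/\delta^2)^2.
\end{equation}

The vector $(\omega,0,\dots)$ lies in the kernels of $L$, $L^\star$ and $G$. After subtracting $D_\infty$, we may work in its orthogonal complement. If $\lambda_h>0$, Theorem \ref{th:2} applies there with
\[
\lambda=\delta^2\lambda_h,\qquad M=1+2K_h^2,\qquad\mu=\tau/t_*.
\]

To pass to discrete time, let $\sigma=\Delta t/\tau$, so that $D^n=(1+\sigma L)^{-n}D^0$. We use the classical formula
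\begin{equation}\label{gamma}
(1+\sigma L)^{-n}=\int_0^\infty S(s)\,\dD\nu_n(s),\qquad\dD\nu_n(s)=\frac{s^{n-1}e^{-s/\sigma}}{\sigma^n(n-1)!}\,\dD s,\qquad n\ge1.
\end{equation}
It also holds for $\Lambda$ and $\cN$. For $\alpha\ge0$ we have $\int e^{-\alpha s}\dD\nu_n=(1+\alpha\sigma)^{-n}$. If $n\ge2$, we also have
\begin{equation}\label{moments}
\int se^{-\alpha s}\,\dD\nu_n=\frac{n\sigma}{(1+\alpha\sigma)^{n+1}},\qquad\int\frac{e^{-\alpha s}}s\,\dD\nu_n=\frac{(1+\alpha\sigma)^{1-n}}{(n-1)\sigma}.
\end{equation}

\subsection{Proof of Theorem \ref{th:1h}}

The upper bound is obtained by integrating \eqref{dec} against $\nu_n$.

For the converse, the assumed estimate shows that $L^{-1}=\sigma\sum_{n\ge1}(1+\sigma L)^{-n}$ has norm at most $c\,t'/\tau$. Let $u$ be a unit eigenvector of $\Lambda$ for the eigenvalue $\lambda$. Since $R$ is accretive, \eqref{schur} gives
\[
\langle Ru,u\rangle\ge\frac{1+z}{z+z^2+\lambda}.
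\]
Letting $z\to0$, we get $\|L^{-1}\|\ge1/\lambda$. Hence $c\,t'\ge\tau/\lambda=\eps^2/(\tau\lambda_h)$.\qed

\subsection{Proof of Theorem \ref{th:2h} and Corollary \ref{cor:h}}

Let $F=D^0-D_\infty$, $t=n\sigma=t^n/\tau$ and $z=1/\sigma$. For $n=1$ we have $D^1-D^1_\app=zVF$, so $(i)$ and $(ii)$ follow from Lemma \ref{lem:res}.

For $n\ge2$, the bound $\|P(s)\|\le1+1/s$ is $\nu_n$-integrable, and \eqref{gamma} gives
\[
D^n-D^n_\app=\int_0^\infty\cR(s)F\,\dD\nu_n(s).
\]
By Theorem \ref{th:1} and \eqref{mono}, $\|\cR(s)\|\lesssim m(1/t)\,(1/s+s/t^2)$. By \eqref{moments}, the last factor has integral at most $3/t$. With \eqref{mh}, this proves $(i)$. Item $(ii)$ follows in the same way from \eqref{dec2}, because
\[
\int(s^{-1}+\mu^2s)\,e^{-\mu s}\,\dD\nu_n\le\frac2t\,(1+\mu t)^2(1+\mu\sigma)^{-n}.
\]

We now prove $(iii)$. Here $\delta\to0$ and $z=\delta^2\zeta$, with $\zeta=1/(\tau_0\Delta t)$ fixed. The operator $Q$ of Lemma \ref{lem:res} converges to an operator $Q_0$ whose values have degree two. By \eqref{Hnorm}, $\|Q_0\|^2=2K_h(\zeta)^2$.

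If $F$ has degree two, then $F=(2+z)RF+\delta R\,\cT_hF$, and $\cT_hF\in X_0^\perp$. Since $\|\Pi^\perp R\,\Pi^\perp\|\le1$, we deduce that
\begin{equation}\label{half}
\Pi^\perp RF\longrightarrow F/2.
\end{equation}
For $D^0=u\in X_0$, formula \eqref{V} then gives
\[
z^{-1}\langle D^1_0-U^1,u\rangle=\langle z\Lambda rr_0u,u\rangle+\langle RQu,Qu\rangle\ge\langle RQu,Qu\rangle\longrightarrow\tfrac12\|Q_0u\|^2.
\]
Maximizing over unit vectors $u$ proves the first assertion.

For the second, take $D^0=F=Q_0u\ne0$, so that $U^n=0$. By \eqref{schur} and \eqref{half}, $RF\to\frac12(F+Q_0^\star F)$. By Lemma \ref{lem:res}, $zR\to(1+\cA_h^\star\cA_h/\zeta)^{-1}\Pi$ in norm. Therefore
\[
z^{-1}D_0^n=\Pi(zR)^{n-1}RF\longrightarrow\tfrac12\,(1+\cA_h^\star\cA_h/\zeta)^{1-n}\,Q_0^\star Q_0u\ne0.
\]
Since $z=\tau_0\eps^2/\Delta t$, this completes the proof of Theorem \ref{th:2h}.

\medskip
For the corollary, let again $F=D^0-D_\infty$. We have $\sup_{k\ge1}\sqrt{k+1}\,e^{-ks}\lesssim s^{-1/2}e^{-s/2}$, so
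\[
\|\cT_he^{-s\cN}F_\perp\|\lesssim s^{-1/2}e^{-s/2}\big(\|\cA_hF_\perp\|+\|\cA_h^\star F_\perp\|\big).
\]
The range of $\cT_h$ is orthogonal to the equilibrium. Duhamel's formula, \eqref{dec} and $\mu\le1/8$ thus give, for all $s>0$,
\[
\|S(s)F_\perp-e^{-s\cN}F_\perp\|\lesssim\delta\,e^{-\mu s}\big(\|\cA_hF_\perp\|+\|\cA_h^\star F_\perp\|\big).
\]
Add \eqref{dec3} with $u_0=F_0$ and integrate against $\nu_n$. This is the first estimate.

For the second, let $u\perp\omega$. By \eqref{dec3},
\[
|\langle S(s)F-e^{-s\Lambda}F_0,u\rangle|=|\langle F,S(s)^\star u-e^{-s\Lambda}u\rangle|\lesssim\sqrt M\,\delta\,e^{-\mu s/2}\,\|F\|\,\|\cA_hu\|.
\]
Integrate against $\nu_n$ and take the supremum over $\|\cA_hu\|=1$.\qed

\subsection{Proof of Theorem \ref{th:3h}}

Multiplying $\omega$ by a constant does not change $\cA_h$. We may therefore assume $1\le\omega_j\le\sqrt\beta$. By \eqref{sum},
\begin{equation}\label{A2}
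\|\cA_h^2u\|\le\|\cA_h^\star\cA_hu\|+T_0^{-1/2}\|E\,\cA_hu\|.
\end{equation}
Item $(i)$ follows, since $\sqrt\xi/(\zeta+\xi)\le1/(2\sqrt\zeta)$.

\medskip\noindent\emph{Proof of $(ii)$.} Set $W_j=\omega_ju_{j+1}-\omega_{j+1}u_j$. A direct computation gives
\begin{equation}\label{wr}
g_j:=\frac{2\Delta x_j\,\omega_j}{\sqrt{T_0}}\,(\cA_hu)_j=W_j+W_{j-1}
\end{equation}
and
\[
\frac{u_{j+1}}{\omega_{j+1}}-\frac{u_{j-1}}{\omega_{j-1}}=\frac{g_j}{\omega_j\omega_{j+1}}+\frac{W_{j-1}}{\omega_{j-1}\omega_{j+1}}\,\frac{\Delta x_jE_j}{T_0}.
\]
We use the parity of $N_x$ twice. First, $2W_j=\sum_{l=0}^{N_x-1}(-1)^lg_{j-l}$, so $|W_j|\le\frac12\sum_l|g_l|$. Second, the map $j\mapsto j+2$ runs through all cells in a single cycle. Hence every sequence $y$ satisfies
\begin{equation}\label{osc}
\osc y:=\max y-\min y\le\frac12\sum_j|y_{j+1}-y_{j-1}|.
\end{equation}
Since $\|E\|_{L^1}\le T_0\cE$, we obtain
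\begin{equation}\label{poinc}
\osc(u/\omega)\le\frac{1+\cE}2\sum_j|g_j|\le(1+\cE)\sqrt{\beta\ell/T_0}\;\|\cA_hu\|.
\end{equation}
If $u\perp\omega$, then $\min(u/\omega)\le0\le\max(u/\omega)$, so $\|u\|\le\sqrt{\beta\ell}\,\osc(u/\omega)$. This proves the bound on $\lambda_h$.

Next, let $w=\cA_hu$, so that $\|w\|\le\lambda_h^{-1/2}\|\cA_h^\star w\|$. We have
\[
\frac{w_{j+1}-w_{j-1}}2=-\Delta x_j\Big(\frac{(\cA_h^\star w)_j}{\sqrt{T_0}}+\frac{E_jw_j}{2T_0}\Big).
\]
Using \eqref{osc} and $\min_j|w_j|\le\|w\|/\sqrt\ell$, we find
\[
\|w\|_{L^\infty}\le\frac{1+\cE}{\sqrt\ell}\,\|w\|+\sqrt{\ell/T_0}\,\|\cA_h^\star w\|\le2\beta(1+\cE)^2\sqrt{\ell/T_0}\,\|\cA_h^\star w\|.
\]
Inserting this in \eqref{A2} proves the bound on $K_h$.

\medskip\noindent\emph{Proof of $(iii)$.} We first describe the range of $\cA_h$, which has codimension one by $(ii)$. Set
\[
c_j=\sum_{l=0}^{N_x-1}\frac{(-1)^l}{\omega_{j+l}\,\omega_{j+l+1}},\qquad y_j=\omega_jc_j.
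\]
Then $c_j+c_{j+1}=2/(\omega_j\omega_{j+1})$. By \eqref{wr}, every $u$ satisfies
\[
\langle\cA_hu,y\rangle=\sqrt{T_0}\sum_j\Big(\frac{u_{j+1}}{\omega_{j+1}}-\frac{u_j}{\omega_j}\Big)=0.
\]
Thus $\cA_h^\star y=0$, and the range of $\cA_h$ is $y^\perp$. Grouping the terms of $c_j$ in pairs gives $|c_j|\le1+\|E\|_{L^1}/T_0$. Hence
\begin{equation}\label{y}
|y_j|\le C',\qquad|y_j|+|y_{j+1}|\ge2/\beta.
\end{equation}

Choose an arc $I$ of length $\ell/4$ such that $\sum_{x_j\in I}\Delta x_jE_j^2\ge\|E\|^2/4$. Define
\[
\psi=\max\big(0,1-8\,\mathrm{dist}(\cdot,I)/\ell\big),\qquad\tilde\psi=\psi(\cdot+\ell/2),
\]
so that $\psi\tilde\psi=0$. We evaluate both functions at the cell centres. By \eqref{y}, the regularity of the mesh and $h\le\ell/16$, we have $\langle\tilde\psi y,y\rangle\ge1/C'$.

Number the cells from $1$ to $N_x$, starting at the point opposite the centre of $I$. There is $\alpha$ with $|\alpha|\le C'$ such that
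\[
w_j=(-1)^j\psi_j\,\omega_j-\alpha\,\tilde\psi_j\,y_j
\]
is orthogonal to $y$. So $w$ lies in the range of $\cA_h$.

The image of $((-1)^j\omega_j)_j$ under $\cA_h^\star$ vanishes except at $j=1$ and $j=N_x$, where $\psi_j=0$. For any sequence $a$, we have the product rule
\begin{equation}\label{prod}
(\cA_h^\star(\psi a))_j=\psi_j(\cA_h^\star a)_j-\sqrt{T_0}\,\frac{(\psi_{j+1}-\psi_j)a_{j+1}+(\psi_j-\psi_{j-1})a_{j-1}}{2\Delta x_j}.
\end{equation}
Applying it to both terms of $w$ gives $\|\cA_h^\star w\|\le C'$. Since $|w_j|\ge1$ for $x_j\in I$, we conclude from \eqref{sum} that
\[
\tfrac12\|E\|\le\|Ew\|\le\sqrt{T_0}\,(1+K_h)\,\|\cA_h^\star w\|\le C'(1+K_h).
\]

\medskip\noindent\emph{Proof of $(iv)$.} We write $\cA_i$ for $\cA_{h,i}$; the indices $i,j$ now denote directions. The $i$-th component of the discrete field is bounded by $C'$, and it is $C'$-Lipschitz in each direction $j\ne i$.

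Let $\pi_i$ be the average in direction $i$. Applying \eqref{poinc} on each line gives $\|(1-\pi_i)(u/\omega)\|\le C'\|\cA_iu\|$. The $\pi_i$ are commuting orthogonal projections, whose product is the average over the torus. So the distance from $u$ to $\R\omega$ is at most $C'\|\cA_hu\|$, and $1/\lambda_h\le C'$.

For $i\ne j$, the centred differences in directions $i$ and $j$ commute. The rule \eqref{prod}, with a component of the field in place of $\psi$, then shows that $[\cA_i,\cA_j]$ and $[\cA_i,\cA_j^\star]$ have norms at most $C'$. Therefore
\begin{align*}
\|\cA_i\cA_ju\|^2&\le2\langle\cA_i\cA_ju,\cA_j\cA_iu\rangle+\|[\cA_i,\cA_j]u\|^2\\
&\le2\langle\cA_j^\star\cA_ju,\cA_i^\star\cA_iu\rangle+C'\big(\|\cA_hu\|^2+\|u\|^2\big).
\end{align*}
For $i=j$, the final bound follows from \eqref{A2}. Summing over $i$ and $j$, we get
\[
\|\cA_h^2u\|^2\le2\|\cA_h^\star\cA_hu\|^2+C'\big(\|\cA_hu\|^2+\|u\|^2\big).
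\]
We may take $u\perp\omega$, and the bound on $\lambda_h$ then gives $K_h\le C'$.\qed

\section{Conclusion and perspectives}

For square integrable data, the scheme of \cite{BF} differs from its corrected diffusive limit by $O(\tau/t^n)$ in $L^2$. The constant is governed, from above and from below, by the elliptic regularity constant which already appears in the hypocoercivity method.

Two questions are left open. Our estimates compare the kinetic scheme with the limit scheme on the same mesh; they do not give the discretization error with respect to the exact solution. Also, the exact regularity threshold on $\Phi$ is found only in dimension one. In higher dimensions we prove that $W^{2,\infty}$ is sufficient, but not that it is necessary.

\end{document}
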